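\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ques}{Question}
\newtheorem{const}{Construction}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Minors of cubic size preserving \\ all vertex cuts between terminals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph with $k$ distinguished vertices, called terminals. A \emph{vertex-cut sparsifier} of $G$ is a graph on the same terminals that has the same maximum number of disjoint $A$--$B$ paths as $G$, for all sets $A$ and $B$ of terminals. Kratsch and Wahlstr\"om found sparsifiers with $O(k^3)$ vertices, but these are not minors of $G$. In 2015, Chekuri and Chuzhoy asked for small sparsifiers that are minors, even approximate ones. We prove that every graph has an exact vertex-cut sparsifier that is a minor and has at most $k^2(k+1)/2$ edges. If connectivity only has to be preserved up to $c$, then $50kc^2$ edges suffice. We deduce that any $h$ routable pairs of vertex sets of size at most $k$ can be routed in a topological minor with $O(hk^3)$ vertices, where the dependence on $h$ is best possible.
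\end{abstract}

\section{Introduction}

Let $G$ be a finite simple undirected graph and let $T\subseteq V(G)$ be a set of \emph{terminals}. For $A,B\subseteq T$, write $\kappa_G(A,B)$ for the maximum number of pairwise vertex-disjoint $A$--$B$ paths in $G$. The sets $A$ and $B$ may intersect, and a vertex of $A\cap B$ counts as a path. By Menger's theorem, $\kappa_G(A,B)$ is also the minimum size of a vertex cut between $A$ and $B$. A graph $H$ with $T\subseteq V(H)$ is a \emph{vertex-cut sparsifier} of $(G,T)$ if
$$\kappa_H(A,B)=\kappa_G(A,B)\quad\text{for all }A,B\subseteq T.$$
We say that $H$ is a \emph{$T$-minor} of $G$ if it can be obtained from $G$ by deleting edges, deleting non-terminal vertices, and contracting edges that have at least one end outside $T$. When an edge at a terminal is contracted, the new vertex takes the name of that terminal. Parallel edges are always merged.

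The problem of representing all cuts between terminals by a small graph goes back to Hagerup, Katajainen, Nishimura and Ragde~\cite{HKNR}, who considered edge cuts in networks with capacities. For vertex cuts, Kratsch and Wahlstr\"om obtained a polynomial bound by means of representative sets in matroids.

\begin{theorem}[Kratsch and Wahlstr\"om~\cite{KW}]\label{thm:KW}
Every graph with $k$ terminals has a vertex-cut sparsifier with $O(k^3)$ vertices.
\end{theorem}

Their sparsifier is built by repeatedly removing a vertex and making its neighbourhood a clique. It is therefore not a minor of $G$ in general, and paths, cycles or minors found in it need not be present in $G$. Chekuri and Chuzhoy~\cite{CC} drew attention to this, and posed the problem of finding small vertex-cut sparsifiers that are minors of the original graph, even if cuts are only preserved approximately. Our main result solves the existence problem with no approximation. Moreover, the cubic bound holds for the number of edges.

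\begin{theorem}\label{thm:main}
Let $G$ be a graph with a set $T$ of $k\ge 2$ terminals. Then $(G,T)$ has a vertex-cut sparsifier that is a $T$-minor of $G$ and has at most $k^2(k+1)/2$ edges.
\end{theorem}

Undoing the contractions gives the corresponding statement for topological minors.

\begin{corollary}\label{cor:top}
Let $G$ be a graph with a set $T$ of $k\ge 2$ terminals. Then $(G,T)$ has a vertex-cut sparsifier that is a topological minor of $G$, with the terminals fixed, and has at most $k^3+k^2+k$ vertices.
\end{corollary}

Often there are many terminals and only small cuts matter. Say that $G$ and $H$ are \emph{$(T,c)$-equivalent} if
$$\min\{c,\kappa_H(A,B)\}=\min\{c,\kappa_G(A,B)\}\quad\text{for all }A,B\subseteq T.$$
As part of a fast algorithm for vertex connectivity, Saranurak and Yingchareonthawornchai~\cite{SY} constructed $(T,c)$-equivalent graphs with $|T|\cdot2^{O(c^2)}$ edges. We show that a quadratic dependence on $c$ is possible, again with a minor.

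\begin{theorem}\label{thm:c}
Let $c\ge 2$, and let $G$ be a graph with a set $T$ of $k$ terminals. Then $G$ has a $(T,c)$-equivalent $T$-minor with at most $50kc^2$ edges.
\end{theorem}

A closely related problem is to preserve only a prescribed list of connectivities. A pair $(A,B)$ of vertex sets is \emph{routable} if $\kappa_G(A,B)=|A|=|B|$. Let $f(k,h)$ be the least integer with the following property: whenever $h$ pairs of sets of size at most $k$ are each routable in a graph, they are each routable in a topological minor of it with at most $f(k,h)$ vertices. The case of two pairs is a key step in the construction of treewidth sparsifiers in~\cite{CC}.

\begin{theorem}[Chekuri and Chuzhoy~\cite{CC}]\label{thm:CC}
We have $f(k,2)=O(k^4)$.
\end{theorem}

Chekuri and Chuzhoy asked for the behaviour of $f(k,h)$ in general~\cite[Question~1]{CC}. We are not aware of a published polynomial bound for any $h\ge3$. Theorem~\ref{thm:c} shows that $f$ grows linearly in $h$, and it also improves Theorem~\ref{thm:CC}.

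\begin{corollary}\label{cor:pairs}
For all $k,h\ge 2$, we have
$$\lfloor h/2\rfloor k^2\le f(k,h)\le 201hk^3.$$
\end{corollary}

We do not know the best exponent in these results. Grids show that the bounds in Theorems~\ref{thm:main} and~\ref{thm:c} cannot be replaced by $o(k^2)$ and $o(kc)$, respectively (see Section~\ref{sec:grid}).

Similar questions have been considered in several other settings. For edge cuts, sparsifiers that are obtained by contraction have been studied by Chuzhoy~\cite{Chu}, and the edge version of $(T,c)$-equivalence by Chalermsook et al.~\cite{CDL} and by Liu~\cite{Liu}. He, Li and Wahlstr\"om~\cite{HLW} improved the bound in Theorem~\ref{thm:KW} to $O(k^2)$ for acyclic digraphs. Chen and Whittle~\cite{CW} gave an exponential bound for preserving two connectivities in a minor of a matroid, and He, Lu, Zhang and Zhang~\cite{HLZZ} recently studied subgraphs that preserve a prescribed list of perfect matchings. For graphs drawn in a disc with the terminals on the boundary, minor-minimal graphs are well understood through the theory of electrical networks~\cite{CGV,CIM}.

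Section~\ref{sec:pre} describes our strategy and collects the tools that we need. We prove Theorem~\ref{thm:main} and Corollary~\ref{cor:top} in Section~\ref{sec:main}, and Theorem~\ref{thm:c} and Corollary~\ref{cor:pairs} in Section~\ref{sec:c}. Some questions that remain open are discussed in Section~\ref{sec:con}.

\section{Preliminaries}\label{sec:pre}

Disjoint paths in a $T$-minor of $G$ lift to disjoint paths in $G$, so taking $T$-minors never increases $\kappa(A,B)$. To find a small sparsifier, we simply delete and contract edges for as long as no connectivity drops. Say that $(G,T)$ is \emph{$c$-critical} if, for every edge $e$,
\begin{itemize}
\item $G-e$ is not $(T,c)$-equivalent to $G$, and
\item if $e$ has an end outside $T$, then $G/e$ is not $(T,c)$-equivalent to $G$.
\end{itemize}
Every graph has a $(T,c)$-equivalent $T$-minor that is $c$-critical. When $c=|T|$, this minor is a vertex-cut sparsifier. So our task is to bound the number of edges of a $c$-critical graph.

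We will do this by finding one linearly independent vector for each edge, inside a space of small dimension. The use of tensors to count the edges of a critical graph is due to Lov\'asz~\cite{Lov}, and products of three factors are also the source of the cubic bound in~\cite{KW}. The form of the method that we need is the following. For $u,u'\in\R^E$, let $u\circ u'$ denote the coordinatewise product.

\begin{lemma}\label{lem:dom}
Let $E$ be a finite set and let $U_1,U_2,U_3$ be subspaces of $\R^E$ of dimensions at most $d_1,d_2,d_3$. Suppose that for each $e\in E$ there are $u_i\in U_i$ such that $h_e:=u_1\circ u_2\circ u_3$ satisfies
$$|h_e(e)|>\sum_{w\in E\setminus\{e\}}|h_e(w)|.$$
Then $|E|\le d_1d_2d_3$. If in addition $U_1=U_2$, then $|E|\le\binom{d_1+1}{2}d_3$.
\end{lemma}

\begin{proof}
The vectors $h_e$ are the rows of a strictly diagonally dominant matrix, so they are linearly independent. Fix a basis of each $U_i$. Every $h_e$ is a linear combination of products of three basis vectors, one from each space, and there are at most $d_1d_2d_3$ such products. If $U_1=U_2$, then we use the same basis for both, and the order of the first two factors does not matter.
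\end{proof}

It is important that $h_e$ only has to be \emph{small} on the other edges. Each edge $e$ will come with two cuts. With two factors we will make $h_e$ vanish on one side of the first cut. To make it vanish on the other side in the same way would cost two more factors. Instead we use a single factor, taken from a second space that depends on a parameter $\eps$, and make $h_e$ tend to zero there as $\eps\to0$. This is similar in spirit to the use of approximate algorithms in algebraic complexity~\cite{Bini}.

We now describe the two cuts. A \emph{separation} of $G$ is a pair $(L,R)$ with $L\cup R=V(G)$ such that every edge has both ends in $L$ or both ends in $R$. Its \emph{order} is $|L\cap R|$. Menger's theorem says that $\kappa_G(A,B)$ is the minimum order of a separation $(L,R)$ with $A\subseteq L$ and $B\subseteq R$. For $S\subseteq L\subseteq V(G)$, we say that $S$ is \emph{linked in $L$} if $G[L]$ contains $|S|$ disjoint paths, each from a vertex of $S$ to a vertex of $T$. Paths with a single vertex are allowed.

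\begin{lemma}\label{lem:cuts}
Let $c\ge2$, let $(G,T)$ be $c$-critical, and let $e=xy$ be an edge of $G$.
\begin{enumerate}[label=(\alph*)]
\item There is a partition $V(G)=X\cup Z\cup Y$, with $x\in X$, $y\in Y$ and $|Z|\le c-1$, such that $e$ is the only edge between $X$ and $Y$, the set $Z\cup\{x\}$ is linked in $X\cup Z$, and $Z\cup\{y\}$ is linked in $Y\cup Z$.
\item There is a separation $(L,R)$ of order at most $c$, with $x,y\in L\cap R$, such that $L\cap R$ is linked both in $L$ and in $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), choose $A,B\subseteq T$ such that $z:=\kappa_{G-e}(A,B)$ is less than both $c$ and $\kappa_G(A,B)$. There is a partition $V(G)=X\cup Z\cup Y$ with $|Z|=z$, $A\subseteq X\cup Z$ and $B\subseteq Y\cup Z$, such that $G-e$ has no edge between $X$ and $Y$. As $\kappa_G(A,B)>z$, the edge $e$ joins $X$ to $Y$. Exchanging $A$ and $B$ if necessary, we may assume that $x\in X$ and $y\in Y$.

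Take $z+1$ disjoint $A$--$B$ paths in $G$. Each of them meets $Z$ or uses $e$. So one of them uses $e$ and avoids $Z$, while each of the others contains exactly one vertex of $Z$ and avoids $e$. Their initial segments, up to $Z\cup\{x\}$, lie in $X\cup Z$. Their final segments, from $Z\cup\{y\}$ onwards, lie in $Y\cup Z$. These segments give the two required linkages.

For (b), if $x,y\in T$ then take $L=\{x,y\}$ and $R=V(G)$. Otherwise, choose $A,B\subseteq T$ such that $z:=\kappa_{G/e}(A,B)$ is less than both $c$ and $\kappa_G(A,B)$. Take a separation of $G/e$ of order $z$ between $A$ and $B$, and replace the contracted vertex by both $x$ and $y$ wherever it occurs. This gives a separation $(L,R)$ of $G$ with $A\subseteq L$ and $B\subseteq R$, whose order must exceed $z$. Hence $x,y\in L\cap R$ and $|L\cap R|=z+1=\kappa_G(A,B)$. Each of $z+1$ disjoint $A$--$B$ paths meets $L\cap R$ exactly once. Splitting the paths there gives the two linkages.
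\end{proof}

Our vector spaces will consist of functions that are harmonic away from the terminals. Write $V=V(G)$. Call a real symmetric $V\times V$ matrix $M$ \emph{generic} if $M_{uv}=0$ whenever $u$ and $v$ are distinct and non-adjacent, and the remaining entries on and above the diagonal are algebraically independent over $\mathbb Q$. Define
$$K(M):=\{f\in\R^V:(Mf)(v)=0\text{ for all }v\in V\setminus T\}.$$
The next two lemmas are versions of standard facts about electrical networks (compare~\cite{CGV,CIM}). The first says that a linkage allows us to prescribe the values of a function on a set of vertices without giving up the equations at those vertices.

\begin{lemma}\label{lem:solve}
Let $M$ be generic and let $S$ be linked in $L$. For every $a\in\R^S$ and $b\in\R^V$, there is $f\in\R^V$ that vanishes outside $L$, agrees with $a$ on $S$, and satisfies $(Mf)(v)=b(v)$ for all $v\in L\setminus T$.
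\end{lemma}

\begin{proof}
Fix the $|S|$ paths, and let $A\subseteq T$ be the set of their last vertices. Consider the equations $(Mf)(v)=b(v)$ for $v\in L\setminus A$, in the unknowns $f(u)$ for $u\in L\setminus S$. It suffices to show that the square matrix $M[L\setminus A,L\setminus S]$ is non-singular. Its determinant is an integer polynomial in algebraically independent numbers, so it is enough to find one substitution for which this polynomial is non-zero.

Substitute $1$ for the entries corresponding to edges of the paths and for the diagonal entries at vertices on none of the paths, and $0$ for all other entries. The matrix then splits into blocks. A vertex on none of the paths gives the block $(1)$. A path $v_0v_1\dots v_m$ gives a block with rows $v_0,\dots,v_{m-1}$ and columns $v_1,\dots,v_m$, in which the row $v_i$ has ones only in the columns $v_{i+1}$ and (if $i\ge2$) $v_{i-1}$. This block is triangular with ones on its diagonal. So the determinant becomes $\pm1$.
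\end{proof}

\begin{lemma}\label{lem:dim}
Let $M$ be generic. Then $\dim K(M)=|T|$. Moreover, for every separation $(L,R)$, the restriction map $K(M)\to\R^L$ has rank at most $|T\setminus R|+|L\cap R|$.
\end{lemma}

\begin{proof}
Every principal submatrix of $M$ is non-singular, as we see by substituting the identity matrix. Applied to $V\setminus T$, this shows that the equations defining $K(M)$ are independent, which gives the first statement. Now let $U=L\setminus(R\cup T)$. The equations at the vertices of $U$ only involve values on $L$, and $M[U,U]$ is non-singular. Hence the values of $f\in K(M)$ on $U$ are determined by its values on $L\setminus U=(T\setminus R)\cup(L\cap R)$.
\end{proof}

Finally, fix an arbitrary orientation of each edge. For $f\in\R^V$, define $\nabla f\in\R^{E(G)}$ by $\nabla f(w):=f(u)-f(v)$, where $w$ is oriented from $u$ to $v$. Only the absolute values of these differences will matter.

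\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Throughout this section, $c\ge2$ and $(G,T)$ is $c$-critical. Fix a generic matrix $M$. For rational $\eps>0$, the matrix $M_\eps:=I+\eps M$ is also generic. Write
$$K:=K(M)\quad\text{and}\quad K_\eps:=K(M_\eps).$$
All limits below are taken as $\eps\to0$ through positive rationals, with $G$ and $M$ fixed.

In the next two lemmas, $e=xy$ is an edge of $G$, and $(X,Z,Y)$ and $(L,R)$ are as in Lemma~\ref{lem:cuts}. Lemma~\ref{lem:exact} provides two functions in $K$ that deal with the edges with no end in $X$. Lemma~\ref{lem:small} provides one function in $K_\eps$ that deals with the others.

\begin{lemma}\label{lem:exact}
There are $f_1,f_2\in K$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\nabla f_1(e)\neq0$ and $\nabla f_2(e)\neq0$.
\item If an edge $w$ has no end in $X$, then either $\nabla f_1(w)=0$, or both ends of $w$ lie in $L$ and $\nabla f_2(w)=0$.
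\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi\in\R^V$ be $1$ at $x$, $-1$ at $y$, and $0$ elsewhere. We will find three solutions $p_L$, $p_R$ and $q$ of the system
\begin{equation}\label{eq:dipole}
(Mf)(v)=\chi(v)\quad\text{for all }v\in V\setminus T,
\end{equation}
that vanish outside $L\setminus R$, outside $R\setminus L$, and outside $X$, respectively.

As $L\cap R$ is linked in $L$, Lemma~\ref{lem:solve} gives a function $p_L$ that vanishes outside $L\setminus R$ and satisfies \eqref{eq:dipole} on $L\setminus T$. A vertex $v\in R\setminus L$ has no neighbour in $L\setminus R$, so $(Mp_L)(v)=0$. Also $\chi(v)=0$, since $x,y\in L\cap R$. Thus $p_L$ solves \eqref{eq:dipole}. The function $p_R$ is obtained by exchanging $L$ and $R$.

As $Z\cup\{x\}$ is linked in $X\cup Z$, Lemma~\ref{lem:solve} also gives a function $q$ that vanishes outside $X$, has $q(x)=-1/M_{xy}$, and satisfies \eqref{eq:dipole} on $(X\cup Z)\setminus T$. Since $e$ is the only edge between $X$ and $Y$, we have $(Mq)(y)=M_{xy}q(x)=-1$, and $(Mq)(v)=0$ for all $v\in Y\setminus\{y\}$. Thus $q$ solves \eqref{eq:dipole} as well.

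The difference of two solutions of \eqref{eq:dipole} lies in $K$. Define
$$f_1:=q-p_L\quad\text{and}\quad f_2:=q-p_R.$$
Both $p_L$ and $p_R$ vanish at $x$ and $y$, and $q(y)=0$. So $f_i(x)-f_i(y)=q(x)\ne0$ for $i=1,2$, which proves (i).

For (ii), let $w$ have no end in $X$, so that $\nabla q(w)=0$. If $w$ has no end in $L\setminus R$, then $\nabla p_L(w)=0$, and hence $\nabla f_1(w)=0$. Otherwise both ends of $w$ lie in $L$. As $p_R$ vanishes on $L$, we then have $\nabla f_2(w)=0$.
\end{proof}

\begin{lemma}\label{lem:small}
There are functions $g_\eps\in K_\eps$ such that $g_\eps(y)=1$ and $g_\eps(v)\to0$ for every $v\in X\cup Z$. In particular, $|\nabla g_\eps(e)|\to1$, and $\nabla g_\eps(w)\to0$ for every edge $w\ne e$ with an end in $X$.
\end{lemma}

\begin{proof}
Let $U=X\setminus T$. Define $g'$ to be $1$ at $y$, to be $0$ outside $U\cup\{y\}$, and to be given on $U$ by
$$g'|_U:=-\eps\,\bigl(I+\eps M[U,U]\bigr)^{-1}M[U,\{y\}].$$
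Then $(M_\eps g')(v)=0$ for all $v\in U$, and $g'|_U\to0$.

It remains to satisfy the equations on $(Y\cup Z)\setminus T$. Apply Lemma~\ref{lem:solve} to the matrix $M_\eps$ and the set $Z\cup\{y\}$, which is linked in $Y\cup Z$. We obtain a function $g''$ that vanishes outside $Y\setminus\{y\}$ and satisfies
$$(M_\eps g'')(v)=-(M_\eps g')(v)\quad\text{for all }v\in(Y\cup Z)\setminus T.$$
No vertex of $X$ has a neighbour in $Y\setminus\{y\}$, so $M_\eps g''$ vanishes on $X$. Hence $g_\eps:=g'+g''$ lies in $K_\eps$. It agrees with $g'$ on $X\cup Z\cup\{y\}$, which proves the first statement. The second follows because every edge other than $e$ with an end in $X$ has both ends in $X\cup Z$.
\end{proof}

We have no control over $g_\eps$ on $Y\setminus\{y\}$, where it may be unbounded as $\eps\to0$. This does no harm, because the product of the other two factors is exactly zero on every edge that meets this set.

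\begin{proof}[Proof of Theorem~\ref{thm:main}]
By passing to a $T$-minor, we may assume that $(G,T)$ is $k$-critical. For each edge $e$, take the functions from Lemmas~\ref{lem:exact} and~\ref{lem:small}, and set
$$h_e:=\nabla f_1\circ\nabla f_2\circ\nabla g_\eps.$$
Note that $f_1$ and $f_2$ do not depend on $\eps$. Therefore $|h_e(e)|$ tends to a positive limit. Let $w\ne e$ be another edge. If $w$ has no end in $X$, then $h_e(w)=0$ by Lemma~\ref{lem:exact}. If $w$ has an end in $X$, then $h_e(w)\to0$ by Lemma~\ref{lem:small}.

As $G$ has finitely many edges, we can fix $\eps$ so small that the inequality in Lemma~\ref{lem:dom} holds for every $e$. Apply that lemma with $U_1=U_2=\nabla K$ and $U_3=\nabla K_\eps$. By Lemma~\ref{lem:dim}, these spaces have dimension at most $k$, and so
$$|E(G)|\le\binom{k+1}{2}k,$$
as required.
\end{proof}

\subsection{Topological minors}

Corollary~\ref{cor:top} follows from Theorem~\ref{thm:main} and the next proposition. The argument is standard, and a version for two pairs appears in~\cite{CC}.

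\begin{proposition}\label{prop:top}
Let $H$ be a $T$-minor of $G$ with $m$ edges. Then $G$ has a topological minor $H'$, with the terminals fixed, such that $|V(H')|\le2m+|T|$ and $\kappa_H(A,B)\le\kappa_{H'}(A,B)\le\kappa_G(A,B)$ for all $A,B\subseteq T$.
\end{proposition}

\begin{proof}
We may assume that every isolated vertex of $H$ is a terminal. For $v\in V(H)$, let $B_v\subseteq V(G)$ be the connected set that is contracted to $v$. For each edge $uv$ of $H$, choose one edge of $G$ between $B_u$ and $B_v$. In $G[B_v]$, take a minimal tree that contains all ends of chosen edges in $B_v$, and that also contains $v$ if $v\in T$. Let $G'$ be the union of these trees and the chosen edges. Then $H$ is a $T$-minor of $G'$, so $\kappa_H\le\kappa_{G'}\le\kappa_G$.

If we attach to the tree in $B_v$ its $\deg_H(v)$ chosen edges as pendant edges, then we obtain a tree with at most $\deg_H(v)+1$ leaves. Such a tree has at most $\deg_H(v)$ vertices of degree at least three. Hence $G'$ has at most $2m$ vertices of degree at least three. Now repeatedly delete non-terminals of degree at most one and suppress non-terminals of degree two, merging parallel edges. These operations change no value $\kappa(A,B)$ and increase no degree. The resulting graph $H'$ has at most $2m$ non-terminal vertices.
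\end{proof}

\section{Proof of Theorem~\ref{thm:c}}\label{sec:c}

The proof has two steps. We first treat graphs in which no small separation has many terminals on both sides. For these, two of the three spaces can be replaced by subspaces of dimension $O(c)$. We then split a general graph along small separations. This plan follows the work of Chalermsook et al.~\cite{CDL} and Liu~\cite{Liu} on edge cuts.

Say that $(G,T)$ is \emph{$c$-unbreakable} if every separation $(L,R)$ of order at most $c$ satisfies $|T\cap L|\le4c$ or $|T\cap R|\le4c$.

\begin{lemma}\label{lem:unb}
Let $c\ge2$ and let $(G,T)$ be $c$-critical and $c$-unbreakable, with $|T|=k$. Then $|E(G)|\le25kc^2$.
\end{lemma}

\begin{proof}
We use the notation of Section~\ref{sec:main}. For each edge $e=xy$, fix $(X,Z,Y)$ and $(L,R)$ as in Lemma~\ref{lem:cuts}. The pair $(X\cup Z\cup\{y\},Y\cup Z)$ is a separation of order at most $c$, so one of $X$ and $Y$ contains at most $4c$ terminals. Both parts of Lemma~\ref{lem:cuts} are symmetric, so we may choose the names such that
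$$|T\cap X|\le4c\quad\text{and}\quad|T\cap L|\le4c.$$
By Lemma~\ref{lem:dim}, each of the restriction maps
\begin{equation}\label{eq:res}
K\to\R^L\quad\text{and}\quad K_\eps\to\R^{X\cup Z\cup\{y\}}
\end{equation}
has rank at most $5c$.

Given finitely many linear maps of rank at most $5c$ on a real vector space of dimension $k$, a subspace of dimension $\min\{k,5c\}$ in general position has the same image under each of them as the whole space does. So there are subspaces $K^*\subseteq K$ and $K^*_\eps\subseteq K_\eps$, of dimension at most $5c$, whose images under the maps \eqref{eq:res} are those of $K$ and $K_\eps$, for all edges $e$ simultaneously. The space $K^*$ does not depend on $\eps$.

Fix $e$, and take $f_1$, $f_2$ and $g_\eps$ from Lemmas~\ref{lem:exact} and~\ref{lem:small}. Choose $f_2^*\in K^*$ that agrees with $f_2$ on $L$, and $g^*_\eps\in K^*_\eps$ that agrees with $g_\eps$ on $X\cup Z\cup\{y\}$. Since both ends of $e$ lie in $L$, the conclusions of Lemma~\ref{lem:exact} only involve the values of $f_2$ on $L$. So they hold for $f_1$ and $f_2^*$. Likewise, the conclusions of Lemma~\ref{lem:small} hold for $g^*_\eps$.

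It follows, exactly as in the proof of Theorem~\ref{thm:main}, that for small $\eps$ the vectors $\nabla f_1\circ\nabla f_2^*\circ\nabla g_\eps^*$ satisfy the inequality in Lemma~\ref{lem:dom}. Applying that lemma to $\nabla K$, $\nabla K^*$ and $\nabla K^*_\eps$ gives $|E(G)|\le k\cdot5c\cdot5c$.
\end{proof}

Next we check that being critical is inherited by the two sides of a separation.

\begin{lemma}\label{lem:split}
Let $(G,T)$ be $c$-critical. Suppose that $G$ is the union of edge-disjoint graphs $G_1$ and $G_2$. Let $S=V(G_1)\cap V(G_2)$ and $T_1=(T\cap V(G_1))\cup S$. Then $(G_1,T_1)$ is $c$-critical.
\end{lemma}

\begin{proof}
Suppose not. Then there is a graph $H_1$ that is $(T_1,c)$-equivalent to $G_1$ and is obtained from it by deleting one edge, or by contracting one edge with an end outside $T_1$. The same operation on $G$ gives the $T$-minor $H=H_1\cup G_2$. We will show that $H$ is $(T,c)$-equivalent to $G$, which is a contradiction. As $\kappa_H\le\kappa_G$, it suffices to show that $\kappa_G(A,B)\le\kappa_H(A,B)$ whenever $A,B\subseteq T$ and $\kappa_H(A,B)<c$.

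Let $(P,Q)$ be a separation of $H$ of order $\kappa_H(A,B)$, with $A\subseteq P$ and $B\subseteq Q$. Write $W=V(H_1)$ and $z=|P\cap Q\cap W|$, so that $z<c$. Restricting $(P,Q)$ to $W$ shows that $\kappa_{H_1}(P\cap T_1,Q\cap T_1)\le z$. The same then holds in $G_1$. So $G_1$ has a separation $(P_1,Q_1)$ of order at most $z$ with $P\cap T_1\subseteq P_1$ and $Q\cap T_1\subseteq Q_1$. Define
$$P':=P_1\cup(P\setminus W)\quad\text{and}\quad Q':=Q_1\cup(Q\setminus W).$$
Every edge of $G_1$ lies within $P_1$ or within $Q_1$. Every edge of $G_2$ lies within $P$ or within $Q$, and its ends in $W$ belong to $S\subseteq T_1$. It therefore lies within $P'$ or within $Q'$. Thus $(P',Q')$ is a separation of $G$, with $A\subseteq P'$ and $B\subseteq Q'$. Its order is at most $z+|(P\cap Q)\setminus W|=\kappa_H(A,B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:c}]
We may assume that $(G,T)$ is $c$-critical. If $k\le4c$, then $(G,T)$ is $c$-unbreakable and Lemma~\ref{lem:unb} applies. For $k\ge4c$, we prove by induction on $k$ that
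\begin{equation}\label{eq:ind}
|E(G)|\le50c^2(k-2c).
\end{equation}
If $(G,T)$ is $c$-unbreakable, then \eqref{eq:ind} follows from Lemma~\ref{lem:unb}, as $k\le2(k-2c)$. This includes the case $k=4c$.

Otherwise there is a separation $(L,R)$ of order at most $c$ with more than $4c$ terminals in each of $L$ and $R$. Let $S=L\cap R$, let $G_1=G[L]$, and let $G_2$ be obtained from $G[R]$ by deleting the edges inside $S$. Put $T_i=(T\cap V(G_i))\cup S$ and $k_i=|T_i|$. Then $k_1,k_2>4c$ and
$$k_1+k_2=|T\cup S|+|S|\le k+2c,$$
so in particular $k_1,k_2<k$. By Lemma~\ref{lem:split}, both $(G_1,T_1)$ and $(G_2,T_2)$ are $c$-critical. The induction hypothesis now gives
$$|E(G)|=|E(G_1)|+|E(G_2)|\le50c^2(k_1+k_2-4c)\le50c^2(k-2c),$$
which proves \eqref{eq:ind}.
\end{proof}

\subsection{Routing $h$ pairs}\label{sec:grid}

All of our lower bounds come from the following familiar example, in which each of $m$ disjoint paths has to meet each of $m$ others.

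\begin{const}\label{const:grid}
For $m\ge2$, let $\Gamma_m$ be the grid with $m$ rows and $m$ columns. Let $A_1$ and $B_1$ be its first and last columns, and let $A_2$ and $B_2$ be its first and last rows. The terminals are the $4m-4$ vertices in these four sets.
\end{const}

Both $(A_1,B_1)$ and $(A_2,B_2)$ are routable in $\Gamma_m$. Let $H$ be a $T$-minor in which they are still routable, and fix $m$ disjoint paths in $H$ for each pair. By planarity, every $A_1$--$B_1$ path in $\Gamma_m$ meets every $A_2$--$B_2$ path. The paths in $H$ lift to $\Gamma_m$, so each path of the first family meets each path of the second in $H$. Thus each of the $m$ disjoint paths of the first family has at least $m$ vertices, and
\begin{equation}\label{eq:grid}
|V(H)|\ge m^2\quad\text{and}\quad|E(H)|\ge m(m-1).
\end{equation}
Hence $\Omega(k^2)$ edges are needed in Theorem~\ref{thm:main}. For $k\ge4c$, the disjoint union of $\lfloor k/(4c)\rfloor$ copies of $\Gamma_c$ shows that $\Omega(kc)$ edges are needed in Theorem~\ref{thm:c}.

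\begin{proof}[Proof of Corollary~\ref{cor:pairs}]
For the lower bound, take $\lfloor h/2\rfloor$ disjoint copies of $\Gamma_k$, each with its two pairs, and apply \eqref{eq:grid} to each copy.

For the upper bound, let $T$ be the union of all the sets in the $h$ pairs, so that $|T|\le2hk$. By Theorem~\ref{thm:c} with $c=k$, there is a $T$-minor with at most $100hk^3$ edges in which every pair is routable. Proposition~\ref{prop:top} turns it into a topological minor with at most $200hk^3+2hk\le201hk^3$ vertices.
\end{proof}

\section{Conclusion}\label{sec:con}

We have shown that all vertex cuts between $k$ terminals are preserved in a minor with $O(k^3)$ edges, while grids require $\Omega(k^2)$. For graphs drawn in a disc with the terminals on the boundary, the critical electrical networks of~\cite{CGV,CIM} have at most $\binom k2$ edges, and we know of no graph that needs a superquadratic number.

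\begin{ques}
Does every graph with $k$ terminals have a vertex-cut sparsifier that is a $T$-minor and has $O(k^2)$ edges?
\end{ques}

In our proof, the two factors from Lemma~\ref{lem:exact} account for a quadratic number of dimensions. The extra factor of $k$ comes entirely from the space $K_\eps$. It could be dropped if the edges could be ordered so that, for each edge $e$, no later edge has an end in the set $X$ belonging to $e$. The vectors $\nabla f_1\circ\nabla f_2$ would then form a triangular matrix. An ordering plays a similar role in the quadratic bound of~\cite{HLW} for acyclic digraphs, but we see no reason for one to exist here.

Corollary~\ref{cor:pairs} determines $f(k,h)$ up to a factor of $O(k)$, and leaves open whether disjoint grids are essentially the worst case.

\begin{ques}
Is $f(k,h)=O(hk^2)$?
\end{ques}

Finally, our results concern existence. The minor in Theorem~\ref{thm:main} can be found in time $4^k\cdot|V(G)|^{O(1)}$, by testing each deletion and contraction against all pairs $(A,B)$. In contrast, the sparsifier in Theorem~\ref{thm:KW} is produced by a randomised polynomial-time algorithm. Our argument shows that some edge of a large graph can safely be deleted or contracted, but it does not tell us which operation to use.

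\begin{ques}
Can a vertex-cut sparsifier that is a $T$-minor with $k^{O(1)}$ edges be found in time polynomial in $|V(G)|$?
\end{ques}

\end{document}
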